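# Recurrent Effect of Negative Electric Current in Semiconductors Irradiated by Structured Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electric current is investigated in a biased semiconductor whose carriers are created in neutral pairs by light varying in space and time. A current directed against the applied voltage is known to arise as an initial fluctuation when a large enough charge has been injected. It is proved that no injected charge is needed if the light pattern varies along the electrodes. At high bias and with Auger recombination, every smooth pulse that starts positive and whose transported charge stays positive is produced exactly, on a sufficiently short time scale. In the absence of diffusion no other pulse is possible. Without Auger recombination the same holds up to a change of the time variable. With it, the current can also be kept negative for a fraction of time arbitrarily close to one, indefinitely.

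## I. Introduction

Irradiation makes it possible to place charge carriers at chosen positions inside a semiconductor, and the transport [1,2] in such a sample may differ qualitatively from that in a uniform one. A striking example is the negative current, which flows against a constant applied voltage [3–5]. Yukalov and Yukalova [6] analysed it for two kinds of carriers, including diffusion and relaxation. For a thin plane layer of net charge $Q$ at the depth $a$, they found the initial current to be negative when $4\pi Q(1/2-a)>1$, in dimensionless units, which requires $|Q|>1/2\pi$. They gave similar conditions for two layers, and in their numerical solutions the effect was always confined to times much shorter than the transit time. The related studies [7–9] also treat one-dimensional distributions and describe an initial fluctuation caused by a space charge prepared in advance.

Moving light gratings are known to drive a current through an unbiased photoconductor [10,11]. That effect rests on diffusion, whereas the one considered here does not need it. Our mechanism is closer to the switched-capacitor converters of electronics [12], and we borrow the idea that a capacitor charged in many small steps dissipates little energy [13]. The static fields that a scalar conductivity can support were studied in Ref. [14]. Treating thin conducting layers as an anisotropic medium by means of oscillating correctors is standard in the theory of composites [15,16]. The estimates that we need are derived below.

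The aim of this paper is to determine which currents can be obtained from a neutral sample by illumination alone. We show that the charge threshold disappears, that the effect can recur without end, and that the earlier sufficient conditions are replaced by a condition on the whole waveform which, for pure drift, is also necessary. To our knowledge, these results are new.

## II. Drift–Diffusion Equations

The sample fills the slab $0<x<1$ between two electrodes and is periodic in $y$ and $z$, with the period $W$ in $y$. We use the units of Ref. [6], in which the thickness, the voltage and the transit time equal one, but absorb the factor $4\pi$ into densities and currents. The densities $p$ and $n$ of positive and negative carriers satisfy

$$
\begin{aligned}
\partial_t p+\nabla\cdot(\mu_p\,p\,\mathbf E-D_p\nabla p)+\gamma p&=G-R,\\
\partial_t n-\nabla\cdot(\mu_n\,n\,\mathbf E+D_n\nabla n)+\gamma n&=G-R .
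\end{aligned}\tag{1}
$$

Here $\mu_p,\mu_n>0$ and $0\le D_p,D_n\le1$. The relaxation width $\gamma\ge0$ is common to both species, as in the calculations of Ref. [6]. The rate $G(\mathbf r,t)\ge0$ at which light generates pairs is a function at our disposal. The recombination rate $R(p,n)$ is smooth and nonnegative. For $R=0$ one has the equations of Ref. [6], with the noise replaced by the optical source.

The field obeys

$$
\nabla\cdot\mathbf E=\rho\equiv p-n,\qquad \mathbf E=\mathbf e_x+\mathbf F,\qquad \mathbf F=\nabla u,\qquad u|_{x=0,1}=0 . \tag{2}
$$

As in Ref. [6], the carriers do not diffuse through the electrodes,

$$
\partial_xp=\partial_xn=0\qquad(x=0,\ 1). \tag{3}
$$

The initial state is uniform and neutral,

$$
p(\mathbf r,0)=n(\mathbf r,0)=\mathrm{const}>0 . \tag{4}
$$

Any such state can be prepared from the dark one by uniform light, so we are free to choose the constant.

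It is convenient to describe the carriers by $\rho$ and the conductivity $\sigma=\mu_pp+\mu_nn$, so that

$$
p=\frac{\sigma+\mu_n\rho}{\mu_p+\mu_n},\qquad n=\frac{\sigma-\mu_p\rho}{\mu_p+\mu_n}. \tag{5}
$$

The conduction current then takes the form

$$
\mathbf j=\sigma\mathbf E+\kappa\nabla\sigma-D\nabla\rho,\qquad
\kappa=\frac{D_n-D_p}{\mu_p+\mu_n},\qquad D=\frac{\mu_nD_p+\mu_pD_n}{\mu_p+\mu_n}. \tag{6}
$$

Under the Einstein relation, $|\kappa|$ does not exceed the ratio of the thermal voltage to the applied one. The difference of Eqs. (1) contains neither $G$ nor $R$:

$$
\partial_t\rho+\nabla\cdot\mathbf j+\gamma\rho=0 . \tag{7}
$$

Let $\langle\dots\rangle$ denote the volume average, and let $\|\mathbf v\|^2=\langle|\mathbf v|^2\rangle$. Let $P$ be the orthogonal projector onto the gradients of functions vanishing on the electrodes. It annihilates divergence-free fields. By elliptic regularity, $P$ is bounded in every Sobolev space $H^j$, and $\|\mathbf F\|_{H^{j+1}}\le C_j\|\rho\|_{H^j}$. Equation (7) is equivalent to

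$$
\partial_t\mathbf F+P\mathbf j+\gamma\mathbf F=0 . \tag{8}
$$

Since $\langle E_x\rangle=1$, the current through the sample, per unit area, is

$$
J(t)=\langle j_x+\partial_tE_x\rangle=\langle j_x\rangle . \tag{9}
$$

## III. Negative Current

We first establish what cannot happen in the absence of diffusion, when $D_p=D_n=0$. Multiplying Eq. (8) by $\mathbf F=\mathbf E-\mathbf e_x$ and averaging, we get the energy balance

$$
J=\frac12\frac{d}{dt}\|\mathbf F\|^2+\gamma\|\mathbf F\|^2+\langle\sigma|\mathbf E|^2\rangle . \tag{10}
$$

Initially $\mathbf F=0$ and $\sigma>0$. Hence, for any illumination,

$$
J(0)>0,\qquad \int_0^tJ\,dt'>0\qquad(t>0). \tag{11}
$$

### A. Plane-Layer Case

Suppose, still without diffusion, that all quantities depend on $x$ and $t$ only. Then $P$ subtracts the mean, and Eq. (8) reads

$$
\partial_tE=J+\gamma-(\sigma+\gamma)E .
$$

As long as $E>0$ everywhere, we have $J=\langle\sigma E\rangle\ge0$, and therefore $E\ge\exp\{-\int_0^t(\sigma+\gamma)\,dt'\}$. The field can never reach zero. Thus no illumination makes the drift current of a neutral one-dimensional sample negative.

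### B. Corrugated-Layer Case

The answer changes when $G$ may also depend on $y$. We now allow diffusion again. Call a smooth function $I(\tau)$ on $[0,T]$ an *admissible pulse* if

$$
I(0)>0,\qquad q(\tau)\equiv\int_0^\tau I\,d\tau'>0\qquad(0<\tau\le T). \tag{12}
$$

In two of the three statements below we assume that

$$
R(p,n)/pn\to\infty\qquad(p,n\to\infty). \tag{13}
$$

This holds whenever Auger recombination, $pn(C_pp+C_nn)$, is present, however weak.

We say that a current is *attainable* if the following is true for all sufficiently small $\varepsilon>0$ and $|\kappa|$: there exist a smooth bounded $G>0$ and a smooth positive solution of Eqs. (1)–(4) that carries this current. The required smallness depends on the waveform, on the tolerance in (iii), and on $\mu_p,\mu_n,\gamma,R$. Our results are as follows.

**(i)** *Under condition (13), for every admissible pulse the current*

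$$
J(t)=\frac1\varepsilon\,I\!\left(\frac t\varepsilon\right)\qquad(0\le t\le\varepsilon T) \tag{14}
$$

*is attainable.*

**(ii)** *Let $R$ be arbitrary, possibly zero. For every admissible pulse there is a smooth increasing map $\theta$ of an interval $[0,T']$ onto $[0,T]$ such that the current defined by*

$$
\int_0^tJ\,dt'=q\bigl(\theta(t/\varepsilon)\bigr)\qquad(0\le t\le\varepsilon T') \tag{15}
$$

*is attainable.*

**(iii)** *Under condition (13), let $I$ be any smooth periodic function with a positive mean, and let $\eta_0>0$. Then there is $\tau_*$ such that a current satisfying*

$$
|\varepsilon J(\varepsilon\tau)-I(\tau)|\le\eta_0\qquad\text{for all }\tau\ge\tau_* \tag{16}
$$

*is attainable.*

Comparison with Eq. (11) shows that, for pure drift, condition (12) is both necessary and sufficient in (i) and (ii). For example, $I=I_0+\sin\tau$ is admissible for every $I_0>0$ and every $T$.

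By statement (ii), even with $R=0$ one obtains any finite number of negative pulses. They can return an arbitrarily large charge, equal to any fraction less than one of the charge passed before.

In statement (iii), one may take $I\le-1$ on all but an arbitrarily small part of the period, and $\eta_0=1/2$. Then $J\le-1/(2\varepsilon)$ during a fraction of time as close to one as desired, forever.

## IV. Qualitative Analysis

The mechanism is seen most easily at times much shorter than the transit time. Put $t=\varepsilon\tau$ and $\sigma=s/\varepsilon$, denote $\partial/\partial\tau$ by a dot, and for the moment discard diffusion and relaxation. Equations (8) and (9) become

$$
\dot{\mathbf F}+P(s\mathbf E)=0,\qquad \varepsilon J=\langle sE_x\rangle . \tag{17}
$$

Write $S=\sin ky$, with large $k$, and suppose that away from the electrodes $\mathbf E=\mathbf e_x+A(\tau)S\,\mathbf e_y$. Let the light create a uniform conductivity $\alpha(\tau)$ and several families of thin, closely spaced conducting sheets. The $m$-th family lies along the level surfaces of a function $\psi_m$, with the normal $\mathbf N_m$ and the tangent $\mathbf T_m$:

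$$
\psi_m=x-\frac{B_m}{k}\cos ky,\qquad \mathbf N_m=\nabla\psi_m=(1,\,B_mS),\qquad \mathbf T_m=(-B_mS,\,1). \tag{18}
$$

Nothing will depend on $z$, so we list only the $x$ and $y$ components.

Thin sheets conduct only along $\mathbf T_m$. A family of strength $\lambda_m(\tau)$ should therefore carry the mean current $\lambda_m(\mathbf E\cdot\mathbf T_m)\mathbf T_m=\lambda_m(A-B_m)S\,\mathbf T_m$. The $y$ component of this current changes $A$, and the $x$ component passes through the external circuit. Writing $I$ for $\varepsilon J$, we arrive at

$$
\dot A=-\alpha A+\sum_m\lambda_m(B_m-A),\qquad
I=\alpha+\frac12\sum_m\lambda_mB_m(B_m-A). \tag{19}
$$

The transverse field thus acts as a capacitor, and each family as a transformer connecting it to the battery. For instance, let one family, with $B_m=B$, charge the capacitor to $A=B$. If it is then replaced by a family with $B_m=B/2$ and strength $\lambda$, the current jumps to $-\lambda B^2/8$ when $\alpha$ is negligible.

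The above argument only motivates Eqs. (19). The proof in Sec. V uses instead the following property of these equations, which we now establish.

*For every waveform $I$ in (i)–(iii), there are finitely many distinct constants $B_m$, a smooth function $A$, and smooth strictly positive functions $\alpha,\lambda_m$ satisfying Eqs. (19). For a periodic waveform these functions are periodic. For a pulse, $A(0)=0$ and*

$$
\sum_m\lambda_m(0)\left(1+\frac{B_m^2}{2}\right)<\alpha(0). \tag{20}
$$

We first choose $A$ so that

$$
\Pi\equiv I-\tfrac12A\dot A>0 . \tag{21}
$$

For a periodic waveform with mean $\bar I>0$, take $A=2[c+\int_0^\tau(I-\bar I)\,d\tau']^{1/2}$ with a large constant $c$. Then $\Pi=\bar I$.

For a pulse, $q(\tau)/\tau$ extends to a continuous positive function on $[0,T]$. Take $I_*>0$ below its minimum, and put $w=q-I_*\tau$. Then $\dot w(0)>0$, and $w>0$ for $\tau>0$. Set

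$$
A=\frac{2w^2}{(w+c)^{3/2}},\qquad\text{so that}\qquad
\frac12A\dot A=\dot w\,\frac{w^3(w+4c)}{(w+c)^4}.
$$

The last fraction lies in $[0,1)$, so inequality (21) holds wherever $\dot w\ge0$. On the compact set where $\dot w\le0$, the function $w$ has a positive lower bound, and the fraction tends uniformly to one as $c\to0$. Hence (21) holds there too for small $c>0$. Note that $A(0)=\dot A(0)=0$.

With $d_m=B_m-A$, Eqs. (19) are equivalent to the vector equation

$$
\alpha\left(-A,\ 1+\frac{A^2}2\right)+\sum_m\lambda_m\left(d_m,\ \frac{d_m^2}2\right)=(\dot A,\ \Pi). \tag{22}
$$

Choose $\nu>0$ such that $\nu|\dot A|<\Pi$ everywhere. Put $B_m=m\nu$ for $|m|\le m_0$, where $m_0\nu\ge\max|A|+2\nu$. At each time, one of the numbers $d_m$ lies in $[\nu,2\nu]$ and another in $[-2\nu,-\nu]$. The vector $(\dot A,\Pi)$ lies strictly inside the angle spanned by the two corresponding vectors $(d_m,d_m^2/2)$. We may therefore give small positive values to all other weights and solve Eq. (22) for these two. The solution is smooth and positive in a neighbourhood of the given time.

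At the start of a pulse we instead take all $\lambda_m(0)$ equal to a small $\lambda>0$, and $\alpha(0)=I(0)-\frac12\lambda\sum_mB_m^2$. These values satisfy Eqs. (20) and (22), and they extend to a neighbourhood of $\tau=0$ in the same way. Since Eq. (22) is linear in the weights, a partition of unity, on the interval or on the circle, joins the local solutions into the required global one.

## V. Exact Solution

We first construct a scalar conductivity that produces the required current in Eqs. (17), and then recover the carrier densities and the illumination. In subsections A and B, $\eta<1/4$ is a small positive parameter. There $C$, and the constants in $O(\eta)$, depend only on the solution of Eqs. (19) just constructed.

### A. Conducting Sheets

We make four choices, in the following order.

1. Take smooth functions $\chi(x)$ and $\chi_1(x)$, with values in $[0,1]$ and vanishing near the electrodes, such that $\|1-\chi\|\le\eta$ and $\chi_1=1$ near the support of $\chi$.
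2. Take a multiple $k$ of $2\pi/W$ so large that $\|\chi_1'\|/k\le\eta$.
3. Take smooth functions $\omega$ and $\phi$ of period one. Here $\omega\ge0$ has unit mean and is supported in $[0,\eta^2]$ modulo one. The function $\phi$ satisfies $\phi'=1$ on $[0,\eta^2]$, $|\phi'|\le1$, and $\int_0^1\phi'^2\le4\eta^2$. For $\phi'$ one may take a narrow bump minus its translate by $1/2$.
4. Take the spacing $\delta>0$ of the sheets sufficiently small.

The constants in terms written as $O(\delta)$ may depend on the first three choices. The conductivity of the sheets is

$$
s^*=\sum_m\lambda_m(\tau)\,s_m,\qquad s_m=\chi\,|\mathbf T_m|^2\,\omega(\psi_m/\delta). \tag{23}
$$

Different families cross, but their overlap is small. Indeed, let $l\ne m$. For integers $(i,j)\neq(0,0)$, the gradient of $i\psi_m+j\psi_l$ vanishes at most on a set of measure zero, because $B_m\ne B_l$. Fourier expansion and the Riemann–Lebesgue lemma then give

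$$
\lim_{\delta\to0}\langle f_0\,f_1(\psi_m/\delta)\,f_2(\psi_l/\delta)\rangle=\langle f_0\rangle\int_0^1f_1\int_0^1f_2
$$

for any bounded $f_0(\mathbf r)$ and smooth $f_1,f_2$ of period one. Writing $\phi_l'=\phi'(\psi_l/\delta)$, we have for small $\delta$

$$
\langle s_m\rangle\le1+\frac{B_m^2}2+\eta,\qquad \|\phi_l'\|\le C\eta,\qquad \langle s_m\phi_l'^{\,2}\rangle\le C\eta^2\quad(l\ne m). \tag{24}
$$

Decompose the expected field as $\mathbf e_x+AS\,\mathbf e_y=a_m\mathbf T_m+b_m\mathbf N_m$, where

$$
a_m=\frac{(A-B_m)S}{|\mathbf T_m|^2},\qquad b_m=\frac{1+AB_mS^2}{|\mathbf T_m|^2}.
$$

These coefficients and their time derivatives are bounded by $C$. To cancel the normal component inside the sheets, introduce the trial field $\tilde{\mathbf F}=\nabla\tilde u$, with

$$
\tilde u=-\chi_1\left[\frac Ak\cos ky+\delta\sum_lb_l\,\phi(\psi_l/\delta)\right].
$$

The potential $\tilde u$ vanishes on the electrodes, and

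$$
\tilde{\mathbf F}=\chi_1\left[AS\,\mathbf e_y-\sum_lb_l\phi_l'\,\mathbf N_l\right]-\frac Ak\,\chi_1'\cos ky\;\mathbf e_x+O(\delta). \tag{25}
$$

The remainder and its time derivative are uniformly $O(\delta)$. From Eqs. (24) and (25),

$$
\|\tilde{\mathbf F}-AS\,\mathbf e_y\|+\|\partial_\tau\tilde{\mathbf F}-\dot AS\,\mathbf e_y\|\le C\eta . \tag{26}
$$

On the support of $s_m$ we have $\chi_1=1$, $\chi_1'=0$ and $\phi_m'=1$. There, consequently,

$$
\mathbf g_m\equiv\mathbf e_x+\tilde{\mathbf F}-a_m\mathbf T_m=-\sum_{l\ne m}b_l\phi_l'\,\mathbf N_l+O(\delta),
$$

and the last inequality (24) gives

$$
\langle s_m(|\mathbf g_m|^2+|\dot{\mathbf g}_m|^2)\rangle\le C\eta^2 . \tag{27}
$$

Now consider the tangential current $s_ma_m\mathbf T_m=(A-B_m)\chi S\,\omega(\psi_m/\delta)\,\mathbf T_m$. Write $\omega=1+\Xi'$ with a periodic $\Xi$, and let $\nabla^\perp=(-\partial_y,\partial_x)$, so that $\mathbf T_m=\nabla^\perp\psi_m$. Then

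$$
\chi S\,\omega(\psi_m/\delta)\,\mathbf T_m=\chi S\,\mathbf T_m+\nabla^\perp\bigl[\delta\,\chi S\,\Xi(\psi_m/\delta)\bigr]+O(\delta).
$$

The middle term is annihilated by $P$, and its $x$ component has zero mean. Replacing $\chi$ by one in the first term causes an error of norm at most $C\eta$. Also $S\,\mathbf T_m=-B_mS^2\mathbf e_x+S\,\mathbf e_y$, where $P(S^2\mathbf e_x)=0$ and $\langle S^2\rangle=1/2$. Therefore

$$
\begin{aligned}
\|P(s_ma_m\mathbf T_m)-(A-B_m)P(S\,\mathbf e_y)\|&\le C\eta,\\
\langle s_ma_m\mathbf T_m\cdot\mathbf e_x\rangle&=\tfrac12B_m(B_m-A)+O(\eta).
\end{aligned}\tag{28}
$$

Since $P\tilde{\mathbf F}=\tilde{\mathbf F}$, estimates (26) and (28) and the first of Eqs. (19) show that the residual is small:

$$
\mathbf f\equiv\partial_\tau\tilde{\mathbf F}+\alpha\tilde{\mathbf F}+\sum_m\lambda_mP(s_ma_m\mathbf T_m),\qquad \|\mathbf f\|\le C\eta . \tag{29}
$$

### B. Electric Field

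Take $s=\Lambda(\tau)+s^*$ in Eqs. (17), so that

$$
\dot{\mathbf F}+\Lambda\mathbf F+P(s^*\mathbf E)=0,\qquad \varepsilon J=\Lambda+\langle s^*E_x\rangle . \tag{30}
$$

For a periodic waveform we set $\Lambda=\alpha$. For a pulse we set $\mathbf F(0)=0$ and

$$
\Lambda=I-\langle s^*E_x\rangle , \tag{31}
$$

which makes the current exactly $I$. We shall then have to prove that the solution exists on $[0,T]$ and that $\Lambda>0$. In both cases Eq. (30) is an ordinary differential equation in $L^2$ with a locally Lipschitz right-hand side. Its solution with smooth initial data is smooth while it exists, since for a given $\Lambda$ the equation is linear and bounded in every $H^j$.

Define

$$
\mathbf Z=\mathbf F-\tilde{\mathbf F},\qquad \mathbf h_m=\mathbf E-a_m\mathbf T_m=\mathbf Z+\mathbf g_m,\qquad Y=\sum_m\lambda_m\langle s_m|\mathbf h_m|^2\rangle .
$$

Equation (28), the second of Eqs. (19), and the Cauchy–Schwarz inequality give

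$$
|\alpha+\langle s^*E_x\rangle-I|\le(\langle s^*\rangle Y)^{1/2}+C\eta , \tag{32}
$$

where $\langle s^*\rangle\le C$ by Eq. (24). From Eqs. (29) and (30),

$$
\dot{\mathbf Z}+\sum_m\lambda_mP(s_m\mathbf h_m)=\mathbf v\equiv-\mathbf f-\alpha\mathbf Z-(\Lambda-\alpha)\mathbf F . \tag{33}
$$

Multiplying by $\mathbf Z=\mathbf h_m-\mathbf g_m$ and using Eq. (27), we obtain

$$
\frac d{d\tau}\|\mathbf Z\|^2+Y\le C\eta^2+2\langle\mathbf v\cdot\mathbf Z\rangle . \tag{34}
$$

We also need to control $Y$ at each instant. Since $P\dot{\mathbf Z}=\dot{\mathbf Z}$, Eq. (33) yields

$$
2\sum_m\lambda_m\langle s_m\mathbf h_m\cdot\dot{\mathbf Z}\rangle=2\langle(\mathbf v-\dot{\mathbf Z})\cdot\dot{\mathbf Z}\rangle\le\tfrac12\|\mathbf v\|^2 .
$$

Together with $|\dot\lambda_m|\le C\lambda_m$ and Eq. (27), this gives

$$
\dot Y\le C(Y+\eta^2)+\tfrac12\|\mathbf v\|^2 . \tag{35}
$$

*Periodic waveform.* Here $\Lambda=\alpha$, so $2\langle\mathbf v\cdot\mathbf Z\rangle\le-\alpha\|\mathbf Z\|^2+C\eta^2$. For any initial field, inequality (34) implies that at all sufficiently large $\tau$

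$$
\|\mathbf Z\|\le C\eta,\qquad \int_{\tau-1}^\tau Y\,d\tau'\le C\eta^2 .
$$

Then Eq. (35) gives $Y(\tau)\le Y(\tau')+C\eta^2$ for $\tau-1\le\tau'\le\tau$. Averaging over $\tau'$, we find $Y\le C\eta^2$. By Eq. (32), the current differs from $I$ by at most $C\eta$ at all large times. We fix $\eta$ so that this is below $\eta_0/2$. As the initial field is immaterial, we may start from $\mathbf F=0$ and switch $s^*$ on smoothly during $0<\tau<1$.

*Pulse.* Now the left-hand side of Eq. (32) equals $|\Lambda-\alpha|$. As long as $\|\mathbf Z\|\le1$, we have $\|\mathbf F\|\le C$, and thus $\|\mathbf v\|\le C(\eta+\|\mathbf Z\|+Y^{1/2})$. Inequality (34) becomes

$$
\frac d{d\tau}\|\mathbf Z\|^2+\frac Y2\le C(\eta^2+\|\mathbf Z\|^2).
$$

Because $A(0)=0$, Eq. (26) gives $\|\mathbf Z(0)\|\le C\eta$. By Gronwall's inequality,

$$
\|\mathbf Z(\tau)\|^2+\int_0^\tau Y\,d\tau'\le C\eta^2 . \tag{36}
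$$

For small $\eta$ the condition $\|\mathbf Z\|\le1$ is never violated, so the solution exists on $[0,T]$. Equations (35) and (36) then give

$$
Y(\tau)\le Y(\tau')+C\eta^2\qquad(0\le\tau'\le\tau). \tag{37}
$$

For $\tau\ge\eta$, averaging Eq. (37) over $\tau'$ shows that $Y\le C\eta$. Hence $|\Lambda-\alpha|\le C\eta^{1/2}$, and $\Lambda>0$ for small $\eta$.

For $\tau\le\eta$, use Eq. (37) with $\tau'=0$. Initially $\mathbf h_m$ is the component of $\mathbf e_x$ normal to $\mathbf T_m$, so that $Y(0)\le\langle s^*(0)\rangle$. Equations (24) and (32) give

$$
|\Lambda-\alpha|\le\sum_m\lambda_m(0)\left(1+\frac{B_m^2}2\right)+C\eta .
$$

In view of condition (20), again $\Lambda>0$ for small $\eta$.

It remains to make the initial conductivity uniform. With all parameters now fixed, replace $s^*$ in Eqs. (30) and (31) by $\zeta(\tau)s^*$. Here $\zeta$ is smooth, takes values in $[0,1]$, vanishes near zero, and equals one for $\tau\ge\tau_1$. As $\tau_1\to0$, the new field converges to the old one in $L^2$, uniformly in time. The new uniform part is

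$$
\Lambda=(1-\zeta)I+\zeta\,\bigl(I-\langle s^*E_x\rangle\bigr).
$$

It is positive for small $\tau_1$, because $I>0$ on $[0,\tau_1]$.

In both cases we have obtained a smooth conductivity $s\ge s_0>0$, bounded with all its derivatives. It is independent of $\mathbf r$ near the electrodes and near $\tau=0$, and has the same value on both electrodes.

For statement (ii) we make one more transformation. Equations (17) are invariant under the change

$$
s(\mathbf r,\tau)\to\dot\theta\,s(\mathbf r,\theta),\qquad \mathbf F(\mathbf r,\tau)\to\mathbf F(\mathbf r,\theta),\qquad I(\tau)\to\dot\theta\,I(\theta).
$$

Take $\theta=-K^{-1}\ln(1-K\tau)$, where $K>\max|\dot s/s|$, and let $T'$ be defined by $\theta(T')=T$. Then $\ddot\theta=K\dot\theta^2$, and the time derivative of the new conductivity is $\dot\theta^2(Ks+\dot s)>0$. Keeping the notation $s$ and $I$ for the transformed functions, we thus have in case (ii)

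$$
\min\dot s>0 . \tag{38}
$$

### C. Carrier Densities

We return to the full equations. From now on the constants may depend on $s$, the mobilities and $\gamma$, but not on $\varepsilon$, $\kappa$, $D$ or time. Let $\mathbf F^0$ be the solution of Eqs. (17) with $\mathbf F^0(0)=0$. We prescribe

$$
\sigma=\frac{s(\mathbf r,\tau)+\beta(\tau)}{\varepsilon},
$$

where $\beta$ is a small uniform correction. Equations (7)–(9) become

$$
\dot\rho+(s+\beta+\varepsilon\gamma)\rho-\varepsilon D\Delta\rho=-\nabla s\cdot\mathbf E-\kappa\Delta s , \tag{39}
$$

$$
\dot{\mathbf F}+(\beta+\varepsilon\gamma)\mathbf F+P(s\mathbf E+\kappa\nabla s-\varepsilon D\nabla\rho)=0, \tag{40}
$$

$$
\varepsilon J=\beta+\langle sE_x\rangle-\varepsilon D\langle\partial_x\rho\rangle , \tag{41}
$$

with $\rho=0$ initially and $\partial_x\rho=0$ on the electrodes. In case (iii) we put $\beta=0$. In cases (i) and (ii) we put

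$$
\beta=-\langle s\,(F_x-F^0_x)\rangle+\varepsilon D\langle\partial_x\rho\rangle , \tag{42}
$$

so that $\varepsilon J=\langle s(1+F_x^0)\rangle=I$ exactly. Note that $\beta(0)=0$.

The right-hand side of Eq. (39) vanishes near the electrodes. Reflecting $\rho$, $s$ and this right-hand side evenly across them, we obtain an equation on a torus with no loss of smoothness. For any $D\ge0$, the Duhamel formula gives a local solution in every $H^j$ with $j\ge1$. The solution continues while its norm is finite, and its evenness ensures the boundary condition.

Consider a finite time interval on which $|\beta|\le s_0/2$. Apply a spatial derivative $\partial^a$ of order $j$ to Eq. (39), multiply by $\partial^a\rho$, and average. The diffusion term has a favourable sign, so that

$$
\frac d{d\tau}\|\partial^a\rho\|+\frac{s_0}2\|\partial^a\rho\|\le C_j\times
\begin{cases}1+\|\mathbf F\|,& j=0,\\ 1+\|\rho\|_{H^{j-1}},& j\ge1 .\end{cases}
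$$

By induction, $\sup\|\rho\|_{H^j}\le C_j(1+\sup\|\mathbf F\|)$, the suprema being taken over the interval. On the other hand, multiplying Eq. (40) by $\mathbf F$ gives $\sup\|\mathbf F\|\le C(1+\varepsilon\sup\|\rho\|_{H^1})$. For small $\varepsilon$ these inequalities close:

$$
\|\rho\|_{H^j}\le C_j\qquad(j=0,1,2,\dots), \tag{43}
$$

independently of the length of the interval. Equation (39) then bounds $\dot\rho$ and its spatial derivatives as well.

Subtracting Eq. (17) from Eq. (40), we find

$$
\frac d{d\tau}\|\mathbf F-\mathbf F^0\|+s_0\|\mathbf F-\mathbf F^0\|\le C(|\beta|+\varepsilon+|\kappa|). \tag{44}
$$

In case (iii), where $\beta=0$, the solution is global, and $\|\mathbf F-\mathbf F^0\|\le C(\varepsilon+|\kappa|)$ at all times. By Eq. (41), the current satisfies condition (16) when $\varepsilon$ and $|\kappa|$ are small.

In cases (i) and (ii), Eq. (42) gives $|\beta|\le C(\|\mathbf F-\mathbf F^0\|+\varepsilon)$. Gronwall's inequality applied to Eq. (44) shows that $\|\mathbf F-\mathbf F^0\|$ and $|\beta|$ are $O(\varepsilon+|\kappa|)$. Thus $|\beta|$ never reaches $s_0/2$, and the solution exists during the whole pulse. The difference of Eqs. (40) and (17) gives the same bound for $\|\dot{\mathbf F}-\dot{\mathbf F}^0\|$. Differentiating Eq. (42), we conclude that

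$$
|\dot\beta|\le C(\varepsilon+|\kappa|). \tag{45}
$$

Finally, define $p$ and $n$ by Eq. (5). By Eq. (43) and the Sobolev embedding, $\rho$ is uniformly bounded together with its spatial derivatives. For small $\varepsilon$, both densities therefore lie between two positive multiples of $1/\varepsilon$. They satisfy conditions (2)–(4).

Define $G$ by the first of Eqs. (1). The second then holds as well, since the difference of the two is Eq. (7). Substitution gives, uniformly in space and time,

$$
G=R(p,n)+\frac{\dot s+\dot\beta}{(\mu_p+\mu_n)\,\varepsilon^2}+O\!\left(\frac1\varepsilon\right). \tag{46}
$$

Under condition (13), $\varepsilon^2R\to\infty$ uniformly as $\varepsilon\to0$, so that $G>0$. This proves statements (i) and (iii). For an arbitrary $R\ge0$, Eqs. (38) and (45) make the second term of Eq. (46) positive and larger than the remainder. This proves statement (ii).

The conclusions also apply to the currents at the two surfaces of the sample, considered in Ref. [6]. By Eq. (7), these differ from $J$ by at most $\gamma\max|\rho|$, which stays bounded while $J$ scales as $1/\varepsilon$.

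These results do not contradict those of Ref. [6], where a one-dimensional sample evolves freely after its preparation. Here the light keeps rearranging the conducting paths, and the sample repeatedly borrows energy from the battery and returns it. Each negative interval is still short compared with the transit time, and the necessity of condition (12) has been proved only without diffusion. We have not optimized the thickness of the sheets or the intensity of the light, nor examined stability or the optical means of producing a given $G$. What has been established is that the drift–diffusion equations require no injected charge for a negative current and set no limit on its recurrence.
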